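# A Short Proof of Pareto Robust Optimality in Allocation with Costly Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal must award one good to one of several agents. She cannot use money, and she can check the value that an agent claims to create only by paying for an inspection. Bayrak, Koçyiğit, Kuhn and Pınar showed that explicit favored-agent mechanisms are Pareto robustly optimal for this problem under support-only ambiguity sets, Markov ambiguity sets, and Markov ambiguity sets with independent types. For each of these sets, they run a separate induction over a partition of the type space. We derive all three results from one argument that needs neither induction nor partitions. For each type profile, we write down a product of two-point distributions that gives this profile positive probability and under which the favored-agent mechanism maximizes the expected payoff, uniquely up to payoff equivalence. The proof is self-contained, covers any number of agents, and allows ties in the choice of the favored agent. For two of the three ambiguity sets, it yields a whole interval of Pareto robustly optimal thresholds.

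## 1. Introduction

A principal ("she") owns a good that several agents want. Each agent ("he") privately knows his type, which is the value the principal obtains by giving the good to him. Payments are ruled out, but the principal may inspect a reported type at a cost and withhold the good from an agent caught lying. She seeks a mechanism that makes the value of the allocation, net of inspection costs, as large as possible.

Ben-Porath et al. [2] solve this problem for independent types with a known distribution. Their solution is a *favored-agent mechanism*. A designated agent receives the good without inspection unless some rival's report, net of his inspection cost, exceeds a threshold. In that event, the agent with the highest net report receives the good and is inspected.

Bayrak et al. [1] assume only that the type distribution lies in an ambiguity set. Many mechanisms then maximize the worst-case expected payoff. They therefore look for one that is *Pareto robustly optimal* in the sense of Iancu and Trichakis [5], meaning that its expected payoff cannot be raised under one distribution in the set without being lowered under another. Their main results [1, Theorems 2, 4 and 6] exhibit such a favored-agent mechanism for each of three ambiguity sets. For $I$ agents, the proofs split the type space into $2I+1$, $2I+2$ and $3I-1$ cells, respectively, and constrain a competing mechanism cell by cell. This technique is called spatial induction. Ties in the choice of the favored agent require a further perturbation argument. We are not aware of a proof of these results by another method.

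Our strategy is to treat one type profile at a time. Suppose that a competitor performs at least as well as the favored-agent mechanism throughout the ambiguity set, and fix a profile $t$. Let each agent $i$ independently have type $t_i$ with a small probability and a suitable default type otherwise. We choose the default types so that the favored-agent mechanism maximizes the expected payoff under this single distribution. The competitor must then be a maximizer, too, and the equality case of one elementary inequality shows that the two mechanisms earn the same payoff at $t$. As $t$ is arbitrary, the competitor is never strictly better.

This approach makes three contributions.

1. We replace the three spatial inductions of [1] with one inequality (Lemma 1) and one explicit distribution (Lemma 2). Neither depends on whether the choice of the favored agent is unique.
2. We show in a few lines that weakly dominating the candidate mechanism over a Markov ambiguity set means weakly dominating it in every scenario (Lemma 3). Correlated types then need no further analysis.
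3. At no extra cost, we extend the results for support-only sets and for Markov sets with independent types from a single threshold to an interval of thresholds.

*Literature Review.* The closest work is [1]. From it we take the model, the candidate mechanisms, and the aim of proving payoff equivalence in every scenario. Two-point distributions and their products also appear in [1, Lemmas 3 and 5], where they serve to carry the induction from one cell to the next. The new step here is to calibrate such a distribution so that the candidate mechanism is optimal under it. The easy worst-case statements in Propositions 1–3 are due to [1], and we condense their proofs for completeness.

Lemma 1 is a finite-support, ex-post version of the characterization of Ben-Porath et al. [2], and we claim no novelty for the idea behind it. Lipman [9] and Erlanson and Kleiner [3] give simple proofs that threshold mechanisms are optimal in that model. Our proof of the lemma uses scores of the kind studied by Hu and Li [4], who characterize optimal Bayesian mechanisms through mean-preserving scores. Similar accounting underlies the analysis of Pandora's problem by Kleinberg et al. [7]. Finally, our overall plan adapts the classical fact that a unique Bayes rule is admissible [8, Chapter 5]. In a related spirit, Kambhampati [6] justifies admissible maxmin mechanisms by lexicographic beliefs in screening, auction and public good models. None of these results is invoked in our proofs.

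Section 2 states the model and the two main lemmas. Sections 3, 4 and 5 apply them to the three ambiguity sets, and Section 6 concludes. The appendix contains all proofs.

*Notation.* We write $t_{-i}$ for the vector $t$ with its $i$-th entry removed, $\delta_x$ for the point mass at $x$, and $\mathcal P_0(\mathcal T)$ for the set of probability distributions on $\mathcal T$. Tildes mark random variables, and $\mathbb E_{\mathbb P}[u]$ abbreviates $\mathbb E_{\mathbb P}[u(\tilde t)]$.

## 2. Problem Statement and Preliminaries

There are $I\ge 2$ agents. Agent $i$ has an inspection cost $c_i>0$ and a type $t_i\in\mathcal T_i=[\underline t_i,\overline t_i]$, where $0\le \underline t_i<\overline t_i<\infty$. We call $t_i-c_i$ his *net type* and set $\mathcal T=\prod_i\mathcal T_i$.

A mechanism $(p,q)$ consists of Borel functions $p_i,q_i:\mathcal T\to[0,1]$. Here $p_i$ is the probability that agent $i$ receives the good, and $q_i$ is the probability that he receives it and is inspected. The mechanism is *feasible* if, for all $i$, $t\in\mathcal T$ and $t_i'\in\mathcal T_i$,

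$$q_i(t)\le p_i(t),\qquad \sum_j p_j(t)\le 1, \tag{FC}$$

$$p_i(t)\ge p_i(t_i',t_{-i})-q_i(t_i',t_{-i}). \tag{IC}$$

Its *payoff function* $u$ satisfies

$$u(t):=\sum_i\big(p_i(t)t_i-q_i(t)c_i\big)\le \max_i t_i. \tag{1}$$

Let $\mathcal U$ be the set of payoff functions of feasible mechanisms. Given an ambiguity set $\mathcal P\subseteq\mathcal P_0(\mathcal T)$, the principal solves

$$z^\star=\sup_{u\in\mathcal U}\ \inf_{\mathbb P\in\mathcal P}\ \mathbb E_{\mathbb P}[u]. \tag{MDP}$$

**Definition 1 (Pareto Robust Optimality).** A payoff function $u$ *weakly dominates* $u^\star$ on $\mathcal P$ if $\mathbb E_{\mathbb P}[u]\ge\mathbb E_{\mathbb P}[u^\star]$ for all $\mathbb P\in\mathcal P$. It *dominates* $u^\star$ if at least one of these inequalities is also strict. A mechanism is *Pareto robustly optimal* if it is optimal in (MDP) and no $u\in\mathcal U$ dominates its payoff function on $\mathcal P$.

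We always label the favored agent as agent 1 and call the other agents *rivals*. The highest net type of a rival is denoted by $y(t)=\max_{i\ne1}(t_i-c_i)$.

**Definition 2 (Favored-Agent Mechanism).** A *favored-agent mechanism* has a threshold $\nu\in\mathbb R$ and is of type (i) or type (ii). A number $w$ *clears the threshold* if $w>\nu$ for type (i), and if $w\ge\nu$ for type (ii). If $y(t)$ does not clear the threshold, agent 1 receives the good without inspection. Otherwise, the good goes with inspection to an agent with the highest net type, with ties broken by a fixed priority order.

Such a mechanism is feasible because $p_i-q_i$ never depends on $t_i$, which implies (IC). From now on, $u^\star$ denotes its payoff function, and $A$ denotes the set of scenarios $t$ in which $y(t)$ does not clear the threshold. Thus,

$$u^\star(t)=t_1\quad\text{if } t\in A,\qquad u^\star(t)=\max\{t_1-c_1,\,y(t)\}\ge\nu\quad\text{if } t\notin A. \tag{2}$$

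Membership in $A$ depends only on $t_{-1}$. The priority order has no effect on $u^\star$, so our labeling of the agents loses no generality.

We now describe the distributions against which we test a competing mechanism.

**Definition 3 (Certificate).** Let $\mathbb P$ be a product distribution with finite support $\mathcal S=\prod_i\mathcal S_i\subseteq\mathcal T$ and means $\mu_i=\mathbb E_{\mathbb P}[\tilde t_i]$. We call $\mathbb P$ a *certificate* for a favored-agent mechanism if there is $\theta\in\mathbb R$ with the following properties.

- **(a)** $\mu_i<\theta$ for every rival $i$.
- **(b)** $\mathbb E_{\mathbb P}[\max\{\theta,\tilde t_1-c_1\}]=\mu_1$.
- **(c)** For every rival $i$ and every $s_i\in\mathcal S_i$, the net type $s_i-c_i$ is strictly above $\theta$ if it clears the threshold, and strictly below $\theta$ otherwise.

Condition (b) is the equation that determines the optimal threshold in [2], and (a) makes agent 1 the right agent to favor. Condition (c) says that, on $\mathcal S$, the mechanism behaves as if its threshold were $\theta$.

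**Lemma 1.** *Let $\mathbb P$ be a certificate for a favored-agent mechanism. If $u\in\mathcal U$ and $\mathbb E_{\mathbb P}[u]\ge\mathbb E_{\mathbb P}[u^\star]$, then $u=u^\star$ on the support of $\mathbb P$.*

It remains to find a certificate through every scenario. For $a,b\in\mathcal T$ with $a_i<b_i$ for all $i$, define

$$\mathcal Q(a,b)=\big\{\mathbb P\in\mathcal P_0(\mathcal T):\ \mathbb P\text{ is a product distribution and }\mathbb E_{\mathbb P}[\tilde t_i]\in[a_i,b_i]\ \ \forall i\big\}.$$

**Lemma 2.** *Suppose that $a_1=\max_i a_i$, and consider a favored-agent mechanism of type (i) with $\nu\in[a_1,b_1)$ or of type (ii) with $\nu\in(a_1,b_1]$. Then every $t\in\mathcal T$ lies in the support of some certificate $\mathbb P\in\mathcal Q(a,b)$.*

We illustrate the construction with two identical agents. Let $\mathcal T=[0,10]^2$, $a=(4,4)$, $b=(6,6)$ and $c_1=c_2=1$, and consider the type (i) mechanism with $\nu=4$. To reach $t=(8,7)$, give agent 1 the types $8$ and $44/9$ and, independently, give agent 2 the types $7$ and $4.5$. In both cases the probabilities are $0.1$ and $0.9$. The means are $5.2$ and $4.75$, and (a)–(c) hold with $\theta=5$.

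The two lemmas combine into the statement from which all main results follow.

**Corollary 1 (Payoff Equivalence).** *Under the assumptions of Lemma 2, every $u\in\mathcal U$ that weakly dominates $u^\star$ on $\mathcal Q(a,b)$ equals $u^\star$ on all of $\mathcal T$.*

## 3. Support-Only Ambiguity Sets

Let $\mathcal P=\mathcal P_0(\mathcal T)$, and let agent 1 be any agent with the largest lower bound on his type, so that $\underline t_1=\max_i\underline t_i$.

**Proposition 1.** *We have $z^\star=\underline t_1$, and every favored-agent mechanism with $\nu\ge\underline t_1$ is optimal in (MDP).*

As $\mathcal P$ contains $\mathcal Q(\underline t,\overline t)$, Corollary 1 applies directly.

**Theorem 1.** *Every favored-agent mechanism of type (i) with $\nu\in[\underline t_1,\overline t_1)$ or of type (ii) with $\nu\in(\underline t_1,\overline t_1]$ is Pareto robustly optimal for the support-only ambiguity set.*

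The case of type (i) and $\nu=\underline t_1$ is [1, Theorem 2].

## 4. Markov Ambiguity Sets

As in [1], fix mean bounds with $\underline t_i<\underline\mu_i<\overline\mu_i<\overline t_i$ for all $i$, and let

$$\mathcal P=\big\{\mathbb P\in\mathcal P_0(\mathcal T):\ \mathbb E_{\mathbb P}[\tilde t_i]\in[\underline\mu_i,\overline\mu_i]\ \ \forall i\big\}. \tag{3}$$

Let agent 1 be any agent with $\underline\mu_1=\max_i\underline\mu_i$.

**Proposition 2.** *We have $z^\star=\underline\mu_1$, and every favored-agent mechanism with $\nu\ge\overline t_1$ is optimal in (MDP).*

For $\nu=\overline t_1$, the certificates from Lemma 2 may violate the mean bounds. The next lemma shows that this does no harm.

**Lemma 3.** *Consider a favored-agent mechanism with $\nu=\overline t_1$. If $u\in\mathcal U$ weakly dominates $u^\star$ on the set (3), then $u\ge u^\star$ on all of $\mathcal T$.*

Such a $u$ therefore weakly dominates $u^\star$ on $\mathcal Q(\underline\mu,\overline t)$, and Corollary 1 applies again. This gives [1, Theorem 4].

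**Theorem 2.** *The favored-agent mechanism of type (ii) with $\nu=\overline t_1$ is Pareto robustly optimal for the Markov ambiguity set.*

## 5. Markov Ambiguity Sets with Independent Types

Keep the mean bounds and the favored agent of Section 4, and let $\mathcal P=\mathcal Q(\underline\mu,\overline\mu)$.

**Proposition 3.** *We have $z^\star=\underline\mu_1$, and every favored-agent mechanism with $\nu\ge\underline\mu_1$ is optimal in (MDP).*

This ambiguity set is exactly of the form treated in Corollary 1.

**Theorem 3.** *Every favored-agent mechanism of type (i) with $\nu\in[\underline\mu_1,\overline\mu_1)$ or of type (ii) with $\nu\in(\underline\mu_1,\overline\mu_1]$ is Pareto robustly optimal for the Markov ambiguity set with independent types.*

The case of type (i) and $\nu=\underline\mu_1$ is [1, Theorem 6].

**Remark 1.** Bayrak et al. prove this case in detail when $\max_i\underline\mu_i$ has a unique maximizer. For ties, they refer to their treatment of the set (3), which raises $\underline\mu_1$ slightly. With independent types, this perturbation also moves the threshold to which their Lemma 6 applies, so an additional step is needed. Our proof covers ties directly because Lemma 2 does not require a unique maximizer.

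## 6. Conclusions

The three Pareto robust optimality theorems of [1] have a common explanation. Every scenario has positive probability under some product distribution for which the favored-agent mechanism is the unique expected payoff maximizer, up to payoff equivalence on the support. For support-only sets and for Markov sets with independent types, this distribution can be chosen within the ambiguity set. For general Markov sets, a weakly dominating competitor must do at least as well in every scenario, so any distribution may be used. The same plan may help in other models whose Bayesian optima are understood, such as allocation of several identical goods.

## References

[1] H. İ. Bayrak, Ç. Koçyiğit, D. Kuhn, M. Ç. Pınar (2025). Distributionally robust optimal allocation with costly verification. *Operations Research*, doi:10.1287/opre.2022.0662. Results are numbered as in the revised version of arXiv:2211.15122.

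[2] E. Ben-Porath, E. Dekel, B. L. Lipman (2014). Optimal allocation with costly verification. *American Economic Review* 104(12):3779–3813.

[3] A. Erlanson, A. Kleiner (2019). A note on optimal allocation with costly verification. *Journal of Mathematical Economics* 84:56–62.

[4] G. Hu, Y. Li (2026). Vertical assignment with costly verification. arXiv:2612.01204.

[5] D. A. Iancu, N. Trichakis (2014). Pareto efficiency in robust optimization. *Management Science* 60(1):130–147.

[6] A. Kambhampati (2026). Lexicographic robustness and the efficiency of optimal mechanisms. arXiv:2604.06105.

[7] R. Kleinberg, B. Waggoner, E. G. Weyl (2016). Descending price optimally coordinates search. *Proceedings of the 2016 ACM Conference on Economics and Computation*.

[8] E. L. Lehmann, G. Casella (1998). *Theory of Point Estimation*, 2nd ed. Springer.

[9] B. L. Lipman (2015). An elementary proof of the optimality of threshold mechanisms. Working paper, Boston University.

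## Appendix. Proofs

**Proof of Lemma 1.** Let $(p,q)$ be a feasible mechanism with payoff function $u$. All expectations are taken under $\mathbb P$. Define the *scores*

$$v_1(t_1)=\max\{\theta,\,t_1-c_1\},\qquad v_i(t_i)=\max\{\mu_i,\,t_i-c_i\}\quad (i\neq 1).$$

Then $\mathbb E[v_i]\ge\mu_i$ for every $i$, where we use (b) for $i=1$. By (a) and the nonnegativity of the types, the highest score is

$$V(t):=\max_i v_i(t_i)=\max\{v_1(t_1),\,y(t)\}\ge\theta>0.$$

*Step 1 (An upper bound).* Set $\rho_i(t_{-i})=\min_{s_i\in\mathcal S_i}p_i(s_i,t_{-i})$. On $\mathcal S$ we have $0\le\rho_i\le p_i$, and (IC) gives $q_i\ge p_i-\rho_i$. Hence

$$p_it_i-q_ic_i\ \le\ \rho_it_i+(p_i-\rho_i)(t_i-c_i)\ \le\ p_iv_i+\rho_i\,(t_i-v_i). \tag{4}$$

By independence, the last term has expectation $\mathbb E[\rho_i]\,(\mu_i-\mathbb E[v_i])\le0$. Summing over $i$ and using (FC), we obtain

$$\mathbb E[u]\ \le\ \mathbb E\Big[\sum_ip_iv_i\Big]\ \le\ \mathbb E[V]\ =\ \mathbb E[u^\star]. \tag{5}$$

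To verify the equality, condition on $t_{-1}$. By (c) and (2), there are two cases. If $y<\theta$, then $u^\star=t_1$ and $V=v_1$, which have the same conditional mean by (b). If $y>\theta$, then $u^\star=\max\{t_1-c_1,y\}=V$.

*Step 2 (The equality case).* As $\mathbb E[u]\ge\mathbb E[u^\star]$, both inequalities in (5) are tight. Hence $\sum_ip_iv_i=V$ at every point of $\mathcal S$. Since $V>0$, it follows that, on $\mathcal S$,

$$\sum_ip_i=1\qquad\text{and}\qquad p_i=0\ \text{ whenever }\ v_i<V. \tag{6}$$

Fix $t\in\mathcal S$. If $y(t)<\theta$, then every rival's score is below $\theta$. Thus $p_1(t)=1$ by (6), and $u(t)\le t_1=u^\star(t)$.

Suppose instead that $y(t)>\theta$. Each agent $i$ has a type $s_i\in\mathcal S_i$ at which his score equals its floor, namely $\theta$ for agent 1 and $\mu_i$ for a rival. Otherwise we would have $\mathbb E[v_i]=\mu_i-c_i<\mu_i$. In scenario $(s_i,t_{-i})$, agent $i$ does not have the highest score, because $\mu_i<\theta\le V$ if he is a rival, and $\theta<y\le V$ if he is agent 1. Therefore (6) gives $\rho_i(t_{-i})=0$ for every $i$. Summing (4) now yields $u(t)\le V(t)=u^\star(t)$.

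We have shown that $u\le u^\star$ on $\mathcal S$. Every point of $\mathcal S$ has positive probability and $\mathbb E[u]\ge\mathbb E[u^\star]$, so $u=u^\star$ on $\mathcal S$. ∎

**Proof of Lemma 2.** Fix $t\in\mathcal T$. Choose $\theta\in(a_1,b_1)$ strictly above $\nu$ for type (i) and strictly below $\nu$ for type (ii). Take it so close to $\nu$ that the requirement in (c) holds for the finitely many net types $t_i-c_i$, $i\ne1$.

For each rival $i$, choose a default type $m_i$ with

$$a_i<m_i<\min\{b_i,\ \theta,\ a_i+c_i\}.$$

This is possible because $a_i\le a_1<\theta$. Then $m_i-c_i<a_1\le\min\{\nu,\theta\}$, so the requirement in (c) also holds for $m_i-c_i$. For $\varepsilon\in(0,1)$, define

$$m_1=\theta-\frac{\varepsilon}{1-\varepsilon}\min\{t_1-\theta,\,c_1\},\qquad \mathbb P=\bigotimes_{i=1}^I\big(\varepsilon\,\delta_{t_i}+(1-\varepsilon)\,\delta_{m_i}\big).$$

The support of $\mathbb P$ contains $t$, and (c) holds. As $\varepsilon\downarrow0$, both $m_1$ and the mean $\mu_1$ tend to $\theta\in(a_1,b_1)$, while each rival's mean $\mu_i$ tends to $m_i$. For small $\varepsilon$, we therefore have $m_1\in\mathcal T_1$, $\mathbb P\in\mathcal Q(a,b)$, condition (a), and $m_1-\theta\le c_1$. The last inequality and the definition of $m_1$ give

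$$\begin{aligned}
\mu_1-\mathbb E_{\mathbb P}[\max\{\theta,\tilde t_1-c_1\}]&=\mathbb E_{\mathbb P}[\min\{\tilde t_1-\theta,\,c_1\}]\\
&=\varepsilon\min\{t_1-\theta,\,c_1\}+(1-\varepsilon)(m_1-\theta)=0,
\end{aligned}$$

which is (b). ∎

**Proof of Corollary 1.** Given $t\in\mathcal T$, take the certificate $\mathbb P\in\mathcal Q(a,b)$ from Lemma 2. Weak dominance gives $\mathbb E_{\mathbb P}[u]\ge\mathbb E_{\mathbb P}[u^\star]$, so $u(t)=u^\star(t)$ by Lemma 1. ∎

**Proof of Propositions 1–3.** Let $a=\underline t$ for Proposition 1 and $a=\underline\mu$ for the other two. In each case $\delta_a\in\mathcal P$, so (1) gives $z^\star\le a_1$. It remains to deduce from (2) that $\mathbb E_{\mathbb P}[u^\star]\ge a_1$ for every $\mathbb P\in\mathcal P$.

In Proposition 1, we have $u^\star(t)\ge\min\{t_1,\nu\}\ge\underline t_1$. In Proposition 2, we have $u^\star(t)\ge\min\{t_1,\nu\}=t_1$, and $\tilde t_1$ has mean at least $\underline\mu_1$. In Proposition 3, the event $A$ is independent of $\tilde t_1$, so

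$$\mathbb E_{\mathbb P}[u^\star]\ge\mathbb P(A)\,\mathbb E_{\mathbb P}[\tilde t_1]+(1-\mathbb P(A))\,\nu\ge\underline\mu_1.$$

This proves all three statements. ∎

**Proof of Lemma 3.** As $\underline\mu_1=\max_i\underline\mu_i$, there is $m\in\prod_i(\underline\mu_i,\overline\mu_i)$ with $m_1=\max_im_i$. We have $y(m)<m_1<\nu$, so (1) and (2) give $u(m)\le m_1=u^\star(m)$.

Fix $t\in\mathcal T$. For small $\varepsilon>0$, the distribution $\varepsilon\delta_t+(1-\varepsilon)\delta_m$ belongs to the set (3). Weak dominance then implies

$$0\le\varepsilon\big(u(t)-u^\star(t)\big)+(1-\varepsilon)\big(u(m)-u^\star(m)\big)\le\varepsilon\big(u(t)-u^\star(t)\big).$$

Hence $u(t)\ge u^\star(t)$. ∎

**Proof of Theorems 1–3.** The mechanisms are optimal in (MDP) by Propositions 1–3. Let $(a,b)$ be $(\underline t,\overline t)$ for Theorem 1, $(\underline\mu,\overline t)$ for Theorem 2, and $(\underline\mu,\overline\mu)$ for Theorem 3. In each case, the assumptions of Lemma 2 hold.

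Suppose that $u\in\mathcal U$ weakly dominates $u^\star$ on $\mathcal P$. Then it also does so on $\mathcal Q(a,b)$. For Theorems 1 and 3 this holds because $\mathcal Q(a,b)\subseteq\mathcal P$, and for Theorem 2 it follows from Lemma 3. Corollary 1 now gives $u=u^\star$ on $\mathcal T$. Hence no feasible mechanism dominates the favored-agent mechanism, which is therefore Pareto robustly optimal. ∎
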